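# Threshold Policies for the Slow-Server Problem: Exact Optimality for Any Number of Servers under Moderate Load or Separated Speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the slow-server problem, Poisson arrivals wait in one queue and are assigned, without preemption, to exponential servers of different speeds. Lin and Kumar proved in 1984 that a threshold policy minimizes mean response time when there are two servers. The same is conjectured for any number of servers, and was recently proved for one fast and two identical slow servers. We prove the conjecture for *any number of servers with arbitrary speeds* when the arrival rate is at most one third of the capacity of the fastest servers. We also locate every threshold to within one job. At any arrival rate below that capacity, we prove the conjecture under an explicit separation condition on the slower speeds. The remaining cases of the conjecture are not resolved here.

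## 1. Introduction

This paper concerns the optimal control of the following queueing system.

- Jobs arrive at a single queue in a Poisson process of rate $\lambda>0$.
- There are $K$ exponential servers, with rates $\mu_1=\dots=\mu_c\ge\mu_{c+1}\ge\dots\ge\mu_K>0$, where $c\ge1$. Servers $1,\dots,c$ are *fast* and the rest are *slow*. Ties in speed are broken by index.
- The state is $(n,B)$, where $n$ is the number of waiting jobs and $B\subseteq[K]=\{1,\dots,K\}$ is the set of busy servers. We write $B+j$ and $B-j$ for $B\cup\{j\}$ and $B\setminus\{j\}$.
- After each event, a controller may *start* idle servers by giving them waiting jobs. A job stays at its server until it is complete.
- The goal is to minimize the long-run average number of jobs in the system, or equivalently the mean response time. The minimum average number is denoted by $g$.

Throughout, we write
$$C_k=\mu_1+\dots+\mu_k,\qquad d_k=C_k-\lambda,\qquad \rho=\lambda/C_c,$$
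and we assume $\rho<1$.

A *threshold policy* assigns an integer $T(B)\ge1$ to each $B\ne[K]$. In state $(n,B)$ it starts the fastest idle server if $n\ge T(B)$, and otherwise it waits. The rule is reapplied after each start. The *threshold conjecture* says that some threshold policy is optimal. It goes back to the work of Lin and Kumar [6], is stated in this form by Weber [13], and is the subject of Koole's open-problem note [5].

We prove the conjecture, for every $K$, in two cases:

1. $\rho\le1/3$, with no condition on the slow speeds (Theorem 3).
2. $\rho<1$ and $d_k(1/\mu_{k+1}-1/\mu_k)\ge 8/(1-\rho)^3$ for $c<k<K$ (Theorem 4).

In both cases the threshold of slow server $k$ takes at most two consecutive values, $t_k$ and $t_k+1$, over all configurations of the slower servers. In the first case, $t_k$ is a nearest integer to
$$\theta_k=g+\frac{d_k}{\mu_k}-k. \tag{1.1}$$

### 1.1. The inductive approach

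Lin and Kumar [6] settled $K=2$ by policy iteration. Walrand [11] gave a coupling proof, and Koole [4] gave a proof by value iteration. Proofs for general $K$ were proposed in [7, 9], but de Véricourt and Zhou [2] showed that they are incomplete.

The closest work is that of Wang, Ameen, Chen, Hong, Nichols and Zurek [12]. They treat one fast server and two identical slow servers by propagating six inequalities through value iteration. Their theorem covers every stable load and also discounted costs, so it is not contained in ours.

These inductive proofs establish convexity and supermodularity properties of the value function. With many speeds, such properties are hard to propagate because the decisions for different servers interact. Weber [13] showed by computation that the decision to start a server can depend on which slower servers are busy.

### 1.2. Our approach: comparing phases

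Suppose that $k$ is the fastest idle server. We call the queue length the *level*, and the set of busy servers slower than $k$ the *phase*. While $k$ stays idle, the phase can only shrink.

Our proof uses no convexity and has three steps.

1. Within each phase, a one-dimensional recursion rules out starting $k$ below an explicit level.
2. Because phases only shrink, the largest regret from starting $k$, taken over all phases, satisfies a one-dimensional inequality. It therefore suffices to show that this regret vanishes at a single level.
3. A busy slower server $j$ costs $1/\mu_j$ plus an excess that decays geometrically below its threshold. These excesses are summable uniformly in $K$, so we can compare every phase with the empty one.

In the third step we treat the faster part of the system as a birth–death chain that is cleared when server $j$ finishes. Doroudi, Fralix and Harchol-Balter [3] use such clearing chains to write stationary probabilities as geometric terms with scalar bases. Since our policy is unknown, we use geometric terms as upper bounds in a maximum principle.

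The main results are stated and proved in Section 3. The estimate in the third step is proved in Section 4, and Section 5 discusses the scope of the method.

### 1.3. Systems without arrivals and light traffic

For $\lambda=0$, Agrawala, Coffman, Garey and Tripathi [1] showed that the thresholds $C_k/\mu_k-k$ minimize expected flow time. Rosberg and Makowski [8] showed that, for fixed service rates and sufficiently small $\lambda$, an optimal policy can be found among those that are optimal without arrivals.

Our results go beyond that regime. The quantity (1.1) lies $\lambda/\mu_k-g$ below the no-arrival threshold. At any fixed $\rho>0$, this gap is unbounded as $\mu_k\to0$.

## 2. Examples

To evaluate (1.1) we use
$$\frac{\lambda}{\mu_1}\le g\le\frac{\lambda}{\mu_1}+\frac{\rho^2}{1-\rho}. \tag{2.1}$$
The lower bound is proved in Section 3.2. For the upper bound, use only the fast servers. This gives an M/M/$c$ queue whose delay probability is at most $\rho$.

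### 2.1. Servers that all have different speeds

Let $\mu_k=1/k$ and $\lambda=1/3$, so that $1/3\le g\le1/2$. By Theorem 3, a threshold policy is optimal for every $K$. The values $t_2,\dots,t_6$ are $1,2,3,5,7$, however many further servers there are.

### 2.2. A server farm with three generations

Take 30 servers of rate $1$, 20 of rate $1/2$ and 50 of rate $1/5$, with $\lambda=10$. Theorem 3 gives thresholds in $\{20,21\}$ for the second generation and in $\{110,111\}$ for the third. The no-arrival thresholds are 30 and 150.

### 2.3. A busier farm

Take 1000 servers of rate $1$ and $\lambda=700$. Add any number of slow servers with mean service times $2,3,4,\dots$. Here $d_k\ge300>8/(0.3)^3$, so Theorem 4 applies.

## 3. Results

We begin with the optimality equation (Theorem 1). We then give two lemmas and our estimate of the cost of busy servers (Theorem 2). The main results, Theorems 3 and 4, follow from these.

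### 3.1. The optimality equation

For a function $V$ on states, define the marginal costs
$$D(n,B)=V(n+1,B)-V(n,B),\qquad D_j(n,B)=V(n,B+j)-V(n,B)\quad(j\notin B),$$
and the residual
$$R(n,B)=n+|B|-g+\lambda D(n,B)-\sum_{i\in B}\mu_iD_i(n,B-i). \tag{3.1}$$

We say that *waiting is optimal* at $(n,B)$ if $R(n,B)=0$. We say that *starting is optimal* at $(n,B)$ if $n\ge1$, $B\ne[K]$, and $V(n,B)=V(n-1,B+k)$, where $k$ is the fastest idle server.

**Theorem 1.** *There is a function $V\ge0$ with $V(n,B)=O(1+n^2)$ that has the following properties.*

- *(a) $R\ge0$, and $V(n,B)\le V(n-1,B+j)$ for all $n\ge1$ and $j\notin B$.*
- *(b) In every state, waiting or starting is optimal.*
- *(c) Starting is optimal whenever $n\ge1$ and a fast server is idle.*
- *(d) $D_j(n,B)\ge1/\mu_j$ for all $j\notin B$.*
- *(e) Every stationary policy that uses only optimal actions has average cost $g$.*

These facts are of a standard kind (compare [6, 10, 11]), and a proof is included in Appendix A. We fix this $V$ from now on and refer to the properties by their letters.

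### 3.2. Preliminaries

We use the following notation and observations.

- Let $\eta=1/(1-\rho)$ and $\beta=\rho/(1-\rho)$. For $c\le m\le j$, we have $\lambda/d_m\le\beta$ and $C_m/d_j\le\eta$.
- By (b), $R(0,\emptyset)=0$. Hence (c) and (d) give $g=\lambda D_1(0,\emptyset)\ge\lambda/\mu_1$.
- Define $\theta_k$ by (1.1) for all $k\ge c$. Then
$$\theta_c=g-\frac{\lambda}{\mu_1}\ge0,\qquad \theta_{k+1}-\theta_k=d_k\Big(\frac1{\mu_{k+1}}-\frac1{\mu_k}\Big)\ge0. \tag{3.2}$$
- For $k>c$,
$$\theta_k=g+\frac{d_m}{\mu_k}-m\qquad\text{for both } m=k-1 \text{ and } m=k. \tag{3.3}$$

Our first lemma bounds the marginal cost of a waiting job.

**Lemma 1.** *Let $k>c$, $m\in\{k-1,k\}$, $B\supseteq[m]$ and $n\ge1$. Then*
$$D(n-1,B)\le\frac1{\mu_k}+\frac{n-\theta_k+\beta}{d_m}. \tag{3.4}$$
*In particular, if $k$ is the fastest idle server and starting is optimal at $(n,B)$, then $n\ge\theta_k-\beta$.*

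*Proof.* For $i\le m$, property (a) gives $V(n,B-i)\le V(n-1,B)$, so $D_i(n,B-i)\ge D(n-1,B)$. For the other $i\in B$, property (d) gives $\mu_iD_i(n,B-i)\ge1$. Thus $R(n,B)\ge0$ implies
$$C_mD(n-1,B)\le n+m-g+\lambda D(n,B)\qquad(n\ge1).$$
Since $\lambda<C_m$ and $D$ grows at most polynomially, we may iterate:
$$D(n-1,B)\le\sum_{h\ge0}\Big(\frac{\lambda}{C_m}\Big)^h\frac{n+h+m-g}{C_m}=\frac{n+m-g+\lambda/d_m}{d_m}.$$
Now (3.3) gives (3.4).

If starting $k$ is optimal, then $D(n-1,B)=D_k(n-1,B)\ge1/\mu_k$. Taking $m=k-1$ in (3.4) proves the last claim. ∎

Next, fix $k>c$. For a phase $S\subseteq\{k+1,\dots,K\}$, put $B=[k-1]\cup S$ and define the *regret*
$$G(n,S)=V(n,B+k)-V(n+1,B)\ge0 .$$
Starting is optimal at $(n+1,B)$ exactly when $G(n,S)=0$.

Call an integer $n_0\ge0$ *admissible for $k$* if starting is optimal in every state that has more than $n_0$ waiting jobs and an idle server in $[k-1]$.

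**Lemma 2.** *Let $n_0$ be admissible for $k$. Let $\mathcal S$ be a nonempty family of phases that is closed under taking subsets, and put $\Gamma(n)=\max_{S\in\mathcal S}G(n,S)$.*

*(i) For $n>n_0$, we have $\Gamma(n)\le\big(\Gamma(n-1)-1/C_{k-1}\big)^+$.*

*(ii) If $n\ge n_0$, $S\in\mathcal S$ and $\Gamma(n)=G(n,S)>0$, then, with $B=[k-1]\cup S$,*
$$1+C_{k-1}\Gamma(n)\le\sum_{i<k}\mu_i\big[V(n,B-i+k)-V(n,B)\big]. \tag{3.5}$$

*Proof.* Let $n$ and $S$ be as in (ii). Starting is not optimal at $(n+1,B)$, so $R(n+1,B)=0$. For $i<k$, admissibility gives $V(n+1,B-i)=V(n,B)$. Therefore
$$\begin{aligned}0\le{}&R(n,B+k)-R(n+1,B)\\ ={}&\lambda\big[G(n+1,S)-G(n,S)\big]+\sum_{j\in S}\mu_j\big[G(n,S-j)-G(n,S)\big]\\&+\sum_{i<k}\mu_i\big[V(n,B-i+k)-V(n,B)-G(n,S)\big]-\mu_kD_k(n,B).\end{aligned}$$
The sum over $S$ is nonpositive, because each $S-j$ belongs to $\mathcal S$. Using (d), we obtain
$$1+C_{k-1}\Gamma(n)\le\lambda\big[\Gamma(n+1)-\Gamma(n)\big]+\sum_{i<k}\mu_i\big[V(n,B-i+k)-V(n,B)\big]. \tag{3.6}$$
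If $n\ge1$, then (a) gives
$$V(n,B-i+k)-V(n,B)\le G(n-1,S). \tag{3.7}$$
Hence, whenever $n>n_0$ and $\Gamma(n)>0$,
$$1+C_{k-1}\big[\Gamma(n)-\Gamma(n-1)\big]\le\lambda\big[\Gamma(n+1)-\Gamma(n)\big]. \tag{3.8}$$

Suppose that $\Gamma(n)>\Gamma(n-1)$ for some $n>n_0$. Then (3.8) applies at $n$ and, inductively, at every later level. The increments of $\Gamma$ then grow at least geometrically, with ratio $C_{k-1}/\lambda>1$. This contradicts the polynomial growth of $V$.

So $\Gamma$ is nonincreasing on $n\ge n_0$, and the terms containing $\lambda$ in (3.8) and (3.6) are nonpositive. Dropping them gives (i) and (ii). ∎

To state our estimate for busy servers, choose a *base* $r\in[\rho,1)$ and set
$$a=\frac1{e\ln(1/r)},\qquad b=\frac r{1-r}\ge\beta .$$
For $j>c$ and integers $p$, define
$$f_j(p)=a\,r^{\theta_j+j-1-p-b},\qquad \kappa_j=\min\Big\{a^2r^{1+r-b+(1-r)(j-1-c)},\ 2a^2r^{\theta_j/2-b}\Big\},$$
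$$\psi_j(p)=\frac{f_j(p)+\kappa_j}{d_j}.$$

**Theorem 2.** *Let $c<k\le K+1$, $A\subseteq[k-1]$, $J\subseteq\{k,\dots,K\}$ and $n\ge0$. Then*
$$0\le V(n,A\cup J)-V(n,A)-\sum_{j\in J}\frac1{\mu_j}\le\sum_{j\in J}\psi_j(n+|A|).$$

The proof is given in Section 4.

### 3.3. The case where the load is at most one third

**Theorem 3.** *Suppose that $\rho\le1/3$. For $k>c$, let $t_k=\lceil\theta_k-\frac12\rceil$. In every state $(n,B)$ whose fastest idle server is $k$, starting is optimal if $n>t_k$ and is not optimal if $n<t_k$.*

*Consequently, a threshold policy is optimal. It has $T(B)=1$ when a fast server is idle, and $T(B)\in\{t_k,t_k+1\}$ when the fastest idle server is $k>c$.*

*Proof.* Since $\beta\le1/2$, the claim for $n<t_k$ follows from Lemma 1. We prove the claim for $n>t_k$ by induction on $k$. Write
$$t=t_k,\qquad A=[k-1],\qquad C=C_{k-1}.$$

**Reduction to one level.** By (3.2), $0\le t_{c+1}\le\dots\le t_K$. Property (c) and the induction hypothesis therefore show that $t$ is admissible for $k$. For $k=c+1$, property (c) alone suffices.

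Apply Lemma 2 with $\mathcal S$ equal to the family of all phases. By part (i), it is enough to prove that $\Gamma(t)=0$. Suppose instead that $\Gamma(t)=G(t,S)>0$, and put $B=A\cup S$.

**Comparison with the empty phase.** Take $r=1/3$, so that $b=1/2$, and let
$$E=\sum_{j=k}^K\psi_j(t+k-2).$$
For $i<k$, Theorem 2 gives
$$V(t,B-i+k)\le V(t,A-i)+\frac1{\mu_k}+\sum_{j\in S}\frac1{\mu_j}+E,\qquad V(t,B)\ge V(t,A)+\sum_{j\in S}\frac1{\mu_j}.$$
Substituting these bounds into (3.5) yields
$$1+C\,\Gamma(t)\le\frac C{\mu_k}+CE-\sum_{i<k}\mu_iD_i(t,A-i). \tag{3.9}$$

**The empty phase.** We claim that
$$\sum_{i<k}\mu_iD_i(t,A-i)\ge\frac C{\mu_k}-(\theta_k-t)^+-\lambda\Gamma(t). \tag{3.10}$$
By (b), there are two cases.

If starting is optimal at $(t,A)$, then (d) and (a) give
$$V(t,A)=V(t-1,A+k)\ge V(t-1,A)+\frac1{\mu_k}\ge V(t,A-i)+\frac1{\mu_k}.$$
Thus the left side of (3.10) is at least $C/\mu_k$.

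If waiting is optimal at $(t,A)$, then by (3.1) the left side of (3.10) equals $t+k-1-g+\lambda D(t,A)$. Moreover,
$$D(t,A)=D_k(t,A)-G(t,\emptyset)\ge\frac1{\mu_k}-\Gamma(t).$$
By (3.3), $t+k-1-g+\lambda/\mu_k=C/\mu_k-(\theta_k-t)$, so (3.10) holds in this case too.

Combining (3.9) and (3.10), and using $C>\lambda$, we get
$$1\le(\theta_k-t)^++CE. \tag{3.11}$$

**The numerical estimate.** Let $z=t-\theta_k+\frac12\in[0,1)$. Since $\theta_j\ge\theta_k$ for $j\ge k$, and $a=1/(e\ln3)<0.335$,
$$\sum_{j\ge k}f_j(t+k-2)\le a\sum_{j\ge k}3^{z-(j-k+1)}\le0.1675\cdot3^z,\qquad \sum_{j>c}\kappa_j\le\frac{a^2\,3^{-5/6}}{1-3^{-2/3}}<0.087 .$$
Also $C/d_j\le3/2$ for $j\ge k$. The right side of (3.11) is therefore at most
$$\big(\tfrac12-z\big)^++0.252\cdot3^z+0.131 .$$
This is a convex function of $z$. It equals $0.883$ at $z=0$ and $0.887$ at $z=1$, so it is less than $1$ on $[0,1]$. This contradicts (3.11) and completes the induction.

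**The policy.** If a fast server is idle in $B$, set $T(B)=1$. Otherwise, let $k$ be the fastest idle server. Set $T(B)=t_k$ if starting is optimal at $(t_k,B)$, and set $T(B)=t_k+1$ if it is not. By (b) and (c), this policy uses only optimal actions. By (e), it is optimal. ∎

### 3.4. The case where the slow speeds are separated

At higher loads the bound in Theorem 2 decays more slowly. It still suffices if the thresholds are far enough apart.

**Theorem 4.** *Suppose that $\rho<1$ and*
$$d_k\Big(\frac1{\mu_{k+1}}-\frac1{\mu_k}\Big)\ge8\eta^3\qquad(c<k<K). \tag{3.12}$$
*Then the conclusions of Theorem 3 hold for some integers $t_k$ satisfying $\theta_k-\eta\le t_k\le\theta_k+4\eta^3$. In particular, a threshold policy is optimal.*

*Proof.* By Theorem 3, we may assume that $\rho>1/3$, so $\eta>3/2$. Take $r=\rho$. The inequalities $1-\rho\le\ln(1/\rho)\le(1-\rho)/\rho$ give
$$a\le\eta/e,\qquad r^{-b}\le e. \tag{3.13}$$

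We use induction on $k$, and again write $A=[k-1]$ and $C=C_{k-1}$. By (3.2), condition (3.12) says that $\theta_{i+1}-\theta_i\ge8\eta^3$ for $c<i<K$. For $c<i<k$, the induction hypothesis then gives
$$t_i\le\theta_i+4\eta^3\le\theta_k-\eta .$$
Together with (c), this shows that every integer $n_0\ge\max\{0,\theta_k-\eta\}$ is admissible for $k$.

**Locating the threshold.** Let $n_0=\lceil\theta_k\rceil$. By Lemma 2(i) with $\mathcal S=\{\emptyset\}$, we have $G(n,\emptyset)=0$ for all large $n$.

We show by downward induction that $D(n,A)\ge1/\mu_k$ for all $n\ge n_0$. If $G(n,\emptyset)=0$, then $D(n,A)=D_k(n,A)\ge1/\mu_k$. Otherwise $R(n+1,A)=0$. Admissibility, (3.3) and the claim at level $n+1$ then give
$$C\,D(n,A)=n+k-g+\lambda D(n+1,A)\ge\frac{d_{k-1}}{\mu_k}+\frac{\lambda}{\mu_k}=\frac C{\mu_k}.$$

It follows that $G(n_0,\emptyset)\le D_k(n_0,A)-1/\mu_k$. By Theorem 2 with $J=\{k\}$, this is at most $\psi_k(n_0+k-1)$. From (3.13),
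$$f_k(n_0+k-1)\le\eta/\rho\le3\eta,\qquad \kappa_k\le\eta^2/e .$$
Hence
$$C\,G(n_0,\emptyset)\le3\eta^2+\eta^3/e\le3\eta^3 .$$
By Lemma 2(i), starting is optimal at $(n,A)$ for
$$n=n_0+\lceil3\eta^3\rceil+1\le\theta_k+4\eta^3 .$$

Let $t=t_k$ be the smallest level at which starting $k$ is optimal in some phase, and let $S_0$ be such a phase. By Lemma 1 and the bound just proved,
$$\max\{1,\theta_k-\eta\}\le t\le\theta_k+4\eta^3 .$$
In particular, $t$ is admissible for $k$. By definition, starting $k$ is not optimal below level $t$, and $G(t-1,S_0)=0$.

**Comparing the phases.** Apply Lemma 2 with the family of all phases. As before, it suffices to prove that $\Gamma(t)=0$. Suppose that $\Gamma(t)=G(t,S)>0$. Then (3.5) and (3.7) give $C\,G(t-1,S)>1$.

Let $E=\sum_{j>k}\psi_j(t+k-1)$. Apply Theorem 2, with $k+1$ in place of $k$, at the two states $(t-1,[k])$ and $(t,[k-1])$. This gives
$$|G(t-1,S')-G(t-1,\emptyset)|\le E\qquad\text{for every phase }S'.$$
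Taking $S'=S$ and $S'=S_0$, we obtain $G(t-1,S)\le2E$. Therefore $2CE>1$.

On the other hand, let $q=\rho^{4\eta^3}\le e^{-4\eta^2}$. For $j=k+u$ with $u\ge1$, both $\theta_j-t$ and $\theta_j/2$ are at least $4u\eta^3$. By (3.13),
$$f_j(t+k-1)\le\eta q^u,\qquad \kappa_j\le\eta^2q^u .$$
Consequently,
$$2CE\le\frac{4\eta^3q}{1-q}\le\frac{4\eta^3}{e^{4\eta^2}-1}\le\frac{4\eta^3}{8\eta^4}<1 .$$
This contradiction completes the induction. The policy is constructed as in Theorem 3. ∎

## 4. Analysis of the cost of a busy server

This section proves Theorem 2. We first treat a single server and then add servers one at a time.

### 4.1. One busy server

For $j\notin B$, define the *excess*
$$X_j(n,B)=D_j(n,B)-1/\mu_j ,$$
which is nonnegative by (d). It measures what other jobs lose because server $j$ is occupied. We bound it in terms of the number of jobs that are waiting or are at faster servers.

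**Lemma 3.** *If $j>c$ and $j\notin B$, then $X_j(n,B)\le\psi_j(p)$, where $p=n+|B\cap[j-1]|$.*

*Proof.* We use the elementary inequality
$$s\,r^s\le a\qquad(s\in\mathbb R). \tag{4.1}$$

Suppose that the lemma fails. As $n\to\infty$, $X_j$ grows at most polynomially while $\psi_j$ grows exponentially. So $X_j-\psi_j$ attains a positive maximum over the states in which $j$ is idle. Choose a maximizer $(n,B)$ with $n$ as small as possible, and let $k\le j$ be its fastest idle server.

**Case 1: starting is optimal and $k<j$.** Here $V(n,B)=V(n-1,B+k)$, while (a) gives $V(n,B+j)\le V(n-1,B+k+j)$. Thus $X_j(n-1,B+k)\ge X_j(n,B)$. The two states have the same $p$, which contradicts the choice of $n$.

**Case 2: starting is optimal and $k=j$.** Here $p=n+j-1$ and $D_j(n,B)=D(n-1,B+j)$. By Lemma 1 and (4.1),
$$d_jX_j(n,B)\le n-\theta_j+b\le a\,r^{\theta_j-n-b}=f_j(p).$$
This contradicts $X_j(n,B)>\psi_j(p)$.

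**Case 3: starting is not optimal.** Here $R(n,B)=0\le R(n,B+j)$. Subtracting gives
$$\mu_jX_j(n,B)\le\lambda\big[X_j(n+1,B)-X_j(n,B)\big]+\sum_{i\in B}\mu_i\big[X_j(n,B-i)-X_j(n,B)\big].$$
At a maximizer, each difference of $X_j$ on the right is at most the corresponding difference of $\psi_j$. Removing a server $i>j$ leaves $p$ unchanged. Put $\delta=\sum_{i\in B,\,i<j}\mu_i$. Multiplying by $d_j$ and using $\lambda\le rC_c$, we obtain
$$\mu_j\big(f_j(p)+\kappa_j\big)<(1-r)\Big(\frac\lambda r-\delta\Big)f_j(p)\le(1-r)(C_c-\delta)f_j(p). \tag{4.2}$$

Hence $\delta<C_c$, so some fast server is idle. By (c), $n=0$. It follows that $p\le j-2$ and $\delta\ge p\mu_j$. Let $N=C_c/\mu_j\ge c$ and $w=(1-r)(N-p)$. Then (4.2) gives
$$\kappa_j<(w-1)f_j(p), \tag{4.3}$$
and in particular $w>1$.

Write $f_j(p)=a\,r^{y-b}$, where
$$y=\theta_j+j-1-p=g+\frac{d_{j-1}}{\mu_j}-p .$$
We have $g\ge\rho c$ and $d_{j-1}\ge(1-\rho)C_c+(j-1-c)\mu_j$. Using $N\ge c$ and $r\ge\rho$, and then $p\le j-2$, we find
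$$\begin{aligned}y&\ge rc+(1-r)N+(j-1-c)-p\\&=w-r(p-c)+(j-1-c)\\&\ge w+r+(1-r)(j-1-c).\end{aligned}$$
So (4.1) with $s=w-1$ gives
$$(w-1)f_j(p)\le a^2r^{1+r-b+(1-r)(j-1-c)} .$$
We also have $y\ge w$ and $y\ge\theta_j$, so $y\ge(w-1)/2+\theta_j/2$. Then (4.1) with $s=(w-1)/2$ gives
$$(w-1)f_j(p)\le2a^2r^{\theta_j/2-b}.$$
Together these two bounds say that $(w-1)f_j(p)\le\kappa_j$, contradicting (4.3). ∎

### 4.2. Proof of Theorem 2

Begin at $(n,A)$ and add the servers of $J$ one at a time, *in decreasing order of index*. When $j$ is added, the busy servers with index below $j$ are exactly those in $A$. By (d) and Lemma 3, this step increases $V$ by an amount between $1/\mu_j$ and $1/\mu_j+\psi_j(n+|A|)$. Summing over $j\in J$ proves the theorem. ∎

This order of addition is what makes the bound uniform in $K$. It keeps $p$ fixed, so $f_j(p)$ decreases geometrically in $j$, even when many servers have the same speed.

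## 5. The scope of the method

### 5.1. Finding the thresholds

When $\rho\le1/3$, the bounds (2.1) determine $g$ to within $1/6$. Each $t_k$ is therefore one of at most two consecutive integers that can be read off from the rates. Given $g$, Theorem 3 specifies an optimal action at every level except $t_k$. It does not say which action to take at that level.

### 5.2. Higher loads

The constant $1/3$ comes from the estimate of (3.11), and we do not claim that it is sharp. Both proofs confine all dependence on the phase to a single level, which is more than the conjecture requires. They do not cover closely spaced slow speeds when $1/3<\rho<1$. Nor do they cover $\lambda\ge C_c$, where slow servers are needed for stability.

## 6. Conclusion

We have shown that a threshold policy minimizes mean response time for any number of exponential servers with arbitrary speeds, provided that the arrival rate is at most one third of the capacity of the fastest servers. The same holds at any arrival rate below that capacity when the slow speeds satisfy (3.12). In both cases, the configuration of the slower servers moves a threshold by at most one job. The threshold conjecture for all speeds at all stable loads remains open.

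## References

[1] A. K. Agrawala, E. G. Coffman, M. R. Garey and S. K. Tripathi. A stochastic optimization algorithm minimizing expected flow times on uniform processors. *IEEE Trans. Computers* 33, 1984.

[2] F. de Véricourt and Y.-P. Zhou. On the incomplete results for the heterogeneous server problem. *Queueing Systems* 52, 2006.

[3] S. Doroudi, B. Fralix and M. Harchol-Balter. Clearing analysis on phases: Exact limiting probabilities for skip-free, unidirectional, quasi-birth-death processes. arXiv preprint, 2015.

[4] G. Koole. A simple proof of the optimality of a threshold policy in a two-server queueing system. *Systems & Control Letters* 26, 1995.

[5] G. Koole. The slow-server problem with multiple slow servers. *Queueing Systems* 100, 2022.

[6] W. Lin and P. R. Kumar. Optimal control of a queueing system with two heterogeneous servers. *IEEE Trans. Automatic Control* 29, 1984.

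[7] H. P. Luh and I. Viniotis. Threshold control policies for heterogeneous server systems. *Mathematical Methods of Operations Research* 55, 2002.

[8] Z. Rosberg and A. M. Makowski. Optimal routing to parallel heterogeneous servers: small arrival rates. *IEEE Trans. Automatic Control* 35, 1990.

[9] V. V. Rykov. Monotone control of queueing systems with heterogeneous servers. *Queueing Systems* 37, 2001.

[10] L. I. Sennott. Average cost optimal stationary policies in infinite state Markov decision processes with unbounded costs. *Operations Research* 37, 1989.

[11] J. Walrand. A note on "Optimal control of a queuing system with two heterogeneous servers". *Systems & Control Letters* 4, 1984.

[12] W. Wang, T. Ameen, Y. Chen, Y. Hong, J. Nichols and M. Zurek. Optimality of a threshold policy for a queueing system with one fast server and two identical slow servers. arXiv:2607.22580, 2026.

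[13] R. R. Weber. On a conjecture about assigning jobs to processors of differing speeds. *IEEE Trans. Automatic Control* 38, 1993.

## Appendix A. Proof of Theorem 1

**The discounted problem.** Uniformize at rate $\Lambda=\lambda+C_K$, and fix a discount rate $\alpha>0$. Starting from $V^0=0$, define
$$(\alpha+\Lambda)W^{h+1}(n,B)=n+|B|+\lambda V^h(n+1,B)+\sum_{i=1}^K\mu_iV^h(n,B-i),$$
$$V^{h+1}(n,B)=\min\big\{W^{h+1}(n-|J|,B\cup J):\ J\subseteq[K]\setminus B,\ |J|\le n\big\}.$$
Costs are nonnegative and action sets are finite, so $V^h$ increases to the optimal discounted cost $V_\alpha$.

Let $\sigma_0=0$ and $\sigma_{h+1}=(1+(\Lambda-\mu_j)\sigma_h)/(\alpha+\Lambda)$, so that $\sigma_h\to1/(\alpha+\mu_j)$. We show by induction that $F=V^h$ (and $F=W^h$, for $h\ge1$) satisfies, for $i,j\notin B$:

1. $F(n,B)+\sigma_h\le F(n,B+j)$;
2. $F(n,B)\le F(n+1,B)$;
3. $F(n,B+i)\le F(n,B+j)$ if $\mu_i\ge\mu_j$;
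4. $F(n,B+i)\le F(n+1,B)$ if $i\le c$.

To pass from $V^h$ to $W^{h+1}$, compare the two sides event by event. Each comparison is an instance of the same inequality, with three exceptions.

- In 1, a completion at $j$ makes the two states equal. Together with the extra unit of holding cost, this gives the recursion for $\sigma_h$.
- In 3, the completions at $i$ and $j$ together contribute
$$(\mu_i-\mu_j)\big[V^h(n,B+j)-V^h(n,B)\big]+\mu_j\big[V^h(n,B+j)-V^h(n,B+i)\big]\ge0 .$$
- In 4, a completion at $i$ is handled by 2.

To pass from $W^{h+1}$ to $V^{h+1}$, let $J$ be a minimizer for the right side. If $J$ is feasible for the left side, use it there. Otherwise, proceed as follows.

- In 2, we have $|J|=n+1$. Remove any member of $J$ and apply 1.
- In 3, we have $i\in J$. The set $J-i+j$ leads to the same state.
- In 4, if $i\in J$, the set $J-i$ leads to the same state. If not, then $|J|=n+1$. Remove any member of $J$ and apply 3.

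**Vanishing discount.** By 1 and 2, $V_\alpha$ is smallest at $(0,\emptyset)$. Consider the policy that starts only fast servers. Since $\rho<1$, it runs a stable M/M/$c$ queue, alongside at most $K$ initial jobs at slow servers. Its expected cost until the system first empties is $O(1+n^2)$. Hence, uniformly in $\alpha$,
$$0\le V_\alpha(n,B)-V_\alpha(0,\emptyset)=O(1+n^2).$$
Also, $\alpha V_\alpha(0,\emptyset)$ is at most the stationary mean number of jobs in that M/M/$c$ queue.

Choose a sequence $\alpha\downarrow0$ along which $V_\alpha-V_\alpha(0,\emptyset)\to V$ pointwise and $\alpha V_\alpha(0,\emptyset)\to\bar g$. Define $R$ by (3.1), with $\bar g$ in place of $g$, and put $W=V+R/\Lambda$. Passing to the limit in the discounted optimality equation gives
$$V(n,B)=\min_JW(n-|J|,B\cup J).$$
Property (a) is immediate. If $R(n,B)>0$, then a minimizing $J$ contains some server $j$. With $k$ the fastest idle server, 3 and (a) give
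$$V(n,B)\ge V(n-1,B+j)\ge V(n-1,B+k)\ge V(n,B).$$
This proves (b). Properties (c) and (d) follow from 4 and 1, respectively.

**Optimality.** Consider a stationary policy that uses only optimal actions. Starts do not change $V$, and time is spent only in states with $R=0$. Let $Z_t$ be the state and $N_t$ the number of jobs at time $t$. Since $V$ has polynomial growth, Dynkin's formula gives
$$\mathbb E\int_0^TN_t\,dt=\bar g\,T+V(Z_0)-\mathbb E\,V(Z_T)\le\bar g\,T+V(Z_0).$$
So this policy has average cost at most $\bar g$.

Conversely, by the Abelian inequality, the upper average cost of any policy is at least $\limsup_{\alpha\downarrow0}\alpha V_\alpha(Z_0)\ge\bar g$. Thus $\bar g=g$, and (e) holds. ∎
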